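# Sharp Well-Posedness of Fractional Integrable Korteweg–de Vries Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ablowitz, Been and Carr introduced integrable fractional Korteweg–de Vries (fKdV) and nonlinear Schrödinger (fNLS) equations, and solved them by inverse scattering for smooth, rapidly decaying data. We prove that fKdV is globally well-posed in $H^s(\mathbb R)$ exactly when $s\ge-1$, with no restriction on the size of the data or the number of solitons. Well-posedness follows from a general theorem, which covers every locally Hölder continuous odd dispersion relation, of arbitrary growth, together with an independently chosen law for the soliton speed. Solutions depend continuously on the dispersion relation as well as on the data. In contrast, the focusing fNLS equation has no continuous solution map even on Schwartz data.

---

A wave equation has predictive value when small errors in the initial state, and in the description of the medium, cause small errors in the solution. For fractional media the second requirement is a serious one, because the exponent in the dispersion relation is itself a measured quantity. Ablowitz, Been and Carr [1] obtained integrable models of such media by inserting power laws into the inverse scattering transform (IST) of [2]. The construction has since been carried over to other spectral problems, e.g. [3]. It requires Jost solutions, and hence decaying data, and it does not address continuous dependence.

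Here we settle this question for fKdV in all Sobolev spaces. These spaces contain potentials with infinitely many bound states, with embedded singular spectrum, and with no Jost solutions. To our knowledge, no Sobolev well-posedness theorem was available for fKdV at any non-integer value of the fractional parameter.

The proof has three ingredients. The first is a family of rational dispersion relations whose flows are ordinary differential equations in $H^{-1}$. The second is a conserved perturbation determinant. The third, which is the new one, is an estimate showing that the unitary operator relating the Schrödinger operators at two times is almost local whenever the dispersion relation is small at bounded wavenumbers. This estimate requires no information about the dispersion relation at large wavenumbers.

The strongest earlier results in these spaces concern polynomial dispersion. Killip and Vişan proved that KdV is well-posed in $H^{-1}$ [4]. This was extended to the fifth-order equation by Bringmann, Killip and Vişan [5], and to the whole hierarchy by Klaus, Koch and Liu [6]. Molinet showed that the exponent $-1$ is optimal for KdV [7]. The proofs in [5,6] use local smoothing estimates for the particular differential equations. Kotani and collaborators constructed the hierarchy for smooth nondecaying data [8], and an IST for KdV with $L^2$ data appears in [9]. Flows generated by $C^2$ functions were constructed by Ong and Remling for the Toda lattice, where the Lax operator is bounded [10].

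Our first two ingredients, and the use of commuting flows and equicontinuity, come from [4,11]. The third is motivated by the triangular factorization of Toda flows [12]. Theorem 1 below contains the continuous extension statements of [4–6] on the line as its polynomial case.

*The IST and general dispersion relations* — Let $q$ be real and $L_q=-\partial_x^2-q$. The equations considered in [1,2] are

$$q_t+\gamma(L^A)q_x=0,\qquad L^A=-\tfrac14\partial_x^2-q+\tfrac12q_x\int_x^\infty dy. \tag{1}$$

The fKdV equation is the case $\gamma_\epsilon(\lambda)=-4\lambda|4\lambda|^\epsilon$, with $0<\epsilon<1$ in [1]. Put

$$\theta(k)=k\gamma(k^2)\quad(k\in\mathbb R),\qquad \nu(\kappa)=\kappa\gamma(-\kappa^2)\quad(\kappa\ge0),$$

with $\theta(0)=\nu(0)=0$. Linear waves of wavenumber $2k$ have frequency $2\theta(k)$. The soliton of height $2\kappa^2$ has speed $\nu(\kappa)/\kappa$.

A potential $q$ in the Schwartz class $\mathcal S$ has a reflection coefficient $\rho$, eigenvalues $-\kappa_j^2$ and norming constants $c_j$. In unit time, (1) fixes the $\kappa_j$ and changes the other data to

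$$\tilde\rho(k)=\rho(k)e^{-2i\theta(k)},\qquad \tilde c_j=c_je^{\nu(\kappa_j)}. \tag{2}$$

The solution is recovered from the Gel'fand–Levitan–Marchenko (GLM) equation. For time $t$, replace $\gamma$ by $t\gamma$.

Fix any $\sigma\in(0,1)$. We call a real function $\gamma$ *admissible* if $\nu$ is continuous and, on each bounded interval, $\theta$ is Hölder continuous with some exponent greater than $\sigma$. The admissible functions form a metrizable vector space $\mathcal G$, in which $\gamma_n\to\gamma$ means that $\theta_n\to\theta$ in $C^\sigma$ and $\nu_n\to\nu$ uniformly, on bounded intervals. No growth condition is imposed.

*Global well-posedness of fKdV* — Our main result is the following.

**Theorem 1.** *There is a unique map $(\gamma,q)\mapsto\Phi_\gamma q$ from $\mathcal G\times H^{-1}$ to $H^{-1}$ such that:*

*(i) for $q\in\mathcal S$, $\Phi_\gamma q$ is the potential obtained from (2) by the GLM equation;*

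*(ii) for every $s\ge-1$, the map is jointly continuous from $\mathcal G\times H^s$ to $H^s$.*

*Moreover, $\Phi_{\gamma+\gamma'}=\Phi_\gamma\Phi_{\gamma'}$, and $\sup_\gamma\|\Phi_\gamma q\|_{H^s}$ is bounded in terms of $s$ and $\|q\|_{H^s}$.*

The function $\gamma_\epsilon$ is admissible, and depends continuously on $\epsilon$, when $3+2\epsilon>\sigma$. Since $\sigma$ is arbitrary, fKdV is globally well-posed in $H^s$, $s\ge-1$, for every $\epsilon>-3/2$, that is, for every positive order of dispersion. As in [4], well-posedness means that the solution map on Schwartz data has a unique continuous extension. The range of $s$ is optimal.

**Theorem 2.** *Let $\epsilon>-1$, $s<-1$ and $t\ne0$. There are $q_n,q\in C_c^\infty$ such that $q_n\to q$ in $H^s$, but $\Phi_{t\gamma_\epsilon}q_n$ does not converge to $\Phi_{t\gamma_\epsilon}q$, even as distributions.*

*Spectral definition of fKdV without scattering data* — The equation can also be written in a form that needs no Jost solutions. Let $g(x;\varkappa)$ be the diagonal of the kernel of $(L_q+\varkappa^2)^{-1}$. For $0<\epsilon<1$ and large $\Lambda$, put $C_\epsilon=2^{3+2\epsilon}\sin(\pi\epsilon)/\pi$ and

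$$\gamma_*(\lambda)=\gamma_\epsilon(\lambda)+C_\epsilon\,\mathrm{f.p.}\!\int_\Lambda^\infty\frac{\varkappa^{3+2\epsilon}\,d\varkappa}{\lambda+\varkappa^2},\qquad 
\Omega(\lambda)=\frac4\pi\int_{\mathbb R}\frac{k^2\gamma_*(k^2)-\lambda\gamma_*(\lambda)}{k^2-\lambda}\,dk. \tag{3}$$

Here f.p. is Hadamard's finite part: each non-integrable power in the large-$\varkappa$ expansion of the integrand is integrated as $-\int_0^\Lambda$.

**Theorem 3.** *Let $0<\epsilon<1$ and $q_0\in H^1$, and let $\Lambda$ be sufficiently large. Then $q(t)=\Phi_{t\gamma_\epsilon}q_0$ satisfies, in distributions,*

$$q_t+\partial_x\Big[\Omega(L_q)(x,x)-4C_\epsilon\,\mathrm{f.p.}\!\int_\Lambda^\infty\varkappa^{4+2\epsilon}g(x;\varkappa)\,d\varkappa\Big]=0. \tag{4}$$

*On Schwartz functions, the second term equals $\gamma_\epsilon(L^A)q_x$, defined by expanding $q_x$ in squared eigenfunctions.*

*Soliton solutions of fNLS* — For focusing fNLS, the eigenvalues $k_j$ range over the upper half plane. The norming constants evolve in [1] by the factors $e^{-2A_0(k_j)t}$, where $A_0(k)=2ik^2|2k|^\epsilon$. This function is not holomorphic, and the analogue of Theorem 1 fails as a result.

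**Theorem 4.** *Let $\epsilon\ne0$ and $t\ne0$. There are two sequences of two-soliton solutions of focusing fNLS whose initial values converge in $\mathcal S$ to the same function, while their values at time $t$ converge locally uniformly to different functions.*

*Physical predictions* — Theorem 1 has three direct consequences. First, the predictions of fKdV are stable under errors in $\epsilon$. In particular, as $\epsilon\to0$ its solutions converge to those of KdV in $H^s$, uniformly on bounded time intervals. Second, a real medium obeys a power law only up to some cutoff wavenumber. As the cutoff grows, the solution converges to that of fKdV, whatever admissible dispersion relation holds beyond the cutoff.

Third, $\theta$ and $\nu$ are independent. The super-dispersive soliton speed $(4\kappa^2)^{1+\epsilon}$ of [1] is therefore a separate modeling assumption. It is not forced by the linear dispersion relation, integrability and well-posedness together.

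*Conclusion* — The KdV hierarchy and its fractional extensions belong to a single continuous group action on $H^{-1}(\mathbb R)$, and $H^{-1}$ is the sharp Sobolev space for fKdV. Focusing fNLS, as defined in [1], is ill-posed where two eigenvalues collide. We do not treat periodic data, or uniqueness among all distributional solutions of (4).

## Supplemental Material

### Scattering theory

We use the following classical facts for real $q\in\mathcal S$ [13,14].

The Jost solutions $\psi\sim e^{ikx}$ ($x\to+\infty$) and $\varphi\sim e^{-ikx}$ ($x\to-\infty$) are analytic for $\operatorname{Im}k>0$ and continuous up to the real axis. The functions $e^{-ikx}\psi$ and $e^{ikx}\varphi$ are bounded in $k$, locally uniformly in $x$. For real $k$,

$$\tau\varphi=\bar\psi+\rho\psi,\qquad |\tau|^2+|\rho|^2=1, \tag{5}$$

and $k\mapsto-k$ acts by complex conjugation. The function $\rho$ is continuous and rapidly decreasing, and $|\rho(k)|<1$ for $k\neq0$.

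The transmission coefficient $\tau$ is determined by $|\rho|$ and the $\kappa_j$. It is meromorphic in the upper half plane, continuous up to the axis, and tends to $1$ at infinity. Its poles are simple, lie at the $i\kappa_j$, and satisfy

$$\operatorname{Res}_{i\kappa_j}\tau\varphi=ic_j^2\psi_j,\qquad \psi_j=\psi(\cdot,i\kappa_j),\quad c_j=\|\psi_j\|_2^{-1}. \tag{6}$$

Completeness states that the map

$$f\mapsto(f_+,f_-,(f_j)),\qquad f_+=\tau\!\int\! f\psi,\quad f_-=\tau\!\int\! f\varphi,\quad f_j=c_j\!\int\! f\psi_j, \tag{7}$$

is unitary from $L^2(\mathbb R)$ onto $L^2((0,\infty),dk/2\pi)^2\oplus\mathbb C^{\#\{\kappa_j\}}$ and diagonalizes $L_q$.

Let $F(x)=\sum c_j^2e^{-\kappa_jx}+\frac1{2\pi}\int\rho e^{ikx}dk$. On $L^2(0,\infty)$, put $F_x(y)=F(2x+y)$, and let $\mathsf H_x$ have kernel $F(2x+y+y')$. The GLM equation gives

$$q=2\partial_x\big[-F(2x)+\langle F_x,(1+\mathsf H_x)^{-1}F_x\rangle\big]. \tag{8}$$

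In particular, the scattering data determine $q$.

Formula (8) also makes sense for the data (2) with any admissible $\gamma$; cf. [15]. Indeed, the part of $\mathsf H_x$ coming from $\tilde\rho$ has norm at most $\|\tilde\rho\|_\infty$. Approximating $\tilde\rho$ uniformly by test functions shows that $\mathsf H_x$ is compact and norm continuous in $x$. For real $f\neq0$,

$$\langle f,(1+\mathsf H_x)f\rangle\ge\int(1-|\rho|)|\hat f|^2dk>0,$$

where $\hat f$ is the unitary Fourier transform. Thus $1+\mathsf H_x$ is invertible. For fixed $q\in\mathcal S$, if $\gamma_n\to\gamma$ then $\tilde\rho_n\to\tilde\rho$ in $L^1\cap L^\infty$, and so the brackets in (8) converge locally uniformly.

### Conserved quantities

Following [4,11], define

$$T_\kappa(q)=(\kappa^2-\partial^2)^{-1/2}q\,(\kappa^2-\partial^2)^{-1/2},\qquad \|q\|_{(\kappa)}^2=\int\frac{|\hat q|^2\,d\xi}{\xi^2+4\kappa^2}.$$

The Hilbert–Schmidt norm satisfies $\|T_\kappa(q)\|_{HS}^2=\kappa^{-1}\|q\|_{(\kappa)}^2$. When $\|T_\kappa(q)\|_{HS}\le\frac13$, set $\alpha(\kappa;q)=\sum_{\ell\ge2}\frac1\ell\operatorname{tr}T_\kappa(q)^\ell$. Bounding the terms with $\ell\ge3$ by a geometric series gives

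$$\tfrac13\|q\|_{(\kappa)}^2\le\kappa\,\alpha(\kappa;q)\le\tfrac23\|q\|_{(\kappa)}^2. \tag{9}$$

The second derivative of $\alpha$ with respect to $T$, in a self-adjoint direction $W$, is $\operatorname{tr}[((1-T)^{-1}W)^2]\ge\frac9{16}\|W\|_{HS}^2$. Hence

$$\alpha(\kappa;p)\ge\alpha(\kappa;q)+d\alpha(\kappa;q)[p-q]+\tfrac1{4\kappa}\|p-q\|_{(\kappa)}^2. \tag{10}$$

So $\alpha$ is convex and weakly lower semicontinuous. Moreover, weak convergence together with convergence of $\alpha$ implies convergence in $H^{-1}$.

For $q\in\mathcal S$, put $\mu=-\log|\tau|\ge0$ on the real axis. The trace formulas [11,14] are

$$\alpha(\kappa;q)=\sum_j\Big[\log\frac{\kappa+\kappa_j}{\kappa-\kappa_j}-\frac{2\kappa_j}\kappa\Big]+\frac1{\pi\kappa}\int_{\mathbb R}\frac{k^2\mu\,dk}{k^2+\kappa^2},\qquad
\int q=4\sum_j\kappa_j-\frac2\pi\int_{\mathbb R}\mu. \tag{11}$$

Every term in the formula for $\alpha$ is nonnegative and is unchanged by (2).

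Fix $K\ge1$ and let

$$\mathcal B=\{q\in H^{-1}:\ \|T_K(q)\|_{HS}\le\tfrac13,\ \alpha(K;q)\le\tfrac1{48}\}.$$

This is a closed, bounded, convex neighborhood of $0$. It is therefore weakly compact, and $\mathcal B\cap\mathcal S$ is dense in it. It contains any given bounded set once $K$ is large. By (9), its elements satisfy $\|T_K(q)\|_{HS}\le\frac14$, so a continuous curve that conserves $\alpha(K;\cdot)$ cannot leave $\mathcal B$. For $q\in\mathcal B$,

$$\tfrac23(K^2-\partial^2)\le L_q+K^2\le\tfrac43(K^2-\partial^2). \tag{12}$$

Only the values of $\gamma$ on $[-K^2,\infty)$ matter on $\mathcal B$, so we restrict all dispersion relations to that half line.

A bounded set in $H^{-1}$ is *equicontinuous* if its Fourier tails are uniformly small in $H^{-1}$. Equivalently, $\|q\|_{(\kappa)}\to0$ uniformly as $\kappa\to\infty$. By (9), maps of $\mathcal B$ that do not increase any $\alpha(\kappa;\cdot)$, $\kappa\ge K$, preserve equicontinuity, uniformly in the map.

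Write $q_n\rightsquigarrow q$ if $(q_n)$ is an equicontinuous sequence in $\mathcal B$ converging weakly to $q$. Then

$$q_nf\to qf\ \text{ in }H^{-1}\quad\text{for every }f\in C_c^\infty, \tag{13}$$

because the low-frequency parts converge locally uniformly and the high-frequency parts are uniformly small.

### Time evolution for rational dispersion relations

We use the following result of Killip and Vişan [4, Secs. 2–3], after rescaling and removing a translation from their $H_\varkappa$ flow. There is $\Lambda\ge2K$ such that, for $\varkappa\ge\Lambda$ and initial data in $\mathcal B\cap\mathcal S$, the equation

$$q_t+4\varkappa\,\partial_xg(x;\varkappa)=0 \tag{14}$$

has a global solution of Schwartz class.

Equation (14) realizes (2) with $\gamma=1/(\lambda+\varkappa^2)$. To see this, put $\beta=-2\varkappa g/(k^2+\varkappa^2)$, which tends to $-\gamma(k^2)$ as $|x|\to\infty$. By the identity $g'''=4(\varkappa^2-q)g'-2q'g$, the operator $\partial_t-\beta\partial_x+\frac12\beta_x$ preserves solutions of $L_qv=k^2v$. Comparing asymptotics gives

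$$\psi_t=\beta\psi_x-\tfrac12\beta_x\psi+ik\gamma\psi,\qquad \varphi_t=\beta\varphi_x-\tfrac12\beta_x\varphi-ik\gamma\varphi.$$

Then (5) and (6) give $\tau_t=0$, $\rho_t=-2i\theta\rho$ and $\dot c_j=\nu(\kappa_j)c_j$.

Let $\mathcal R$ be the real span of the functions $1/(\lambda+\varkappa^2)$, $\varkappa\ge\Lambda$. Composing flows (14) defines, for $\gamma\in\mathcal R$, a map $\Phi_\gamma$ of $\mathcal B\cap\mathcal S$ into itself that realizes (2). These maps conserve $\alpha$. They obey the group law because the scattering data determine the potential.

**Lemma 1.** *$\mathcal R$ is dense in the admissible functions.*

*Proof.* Use the variable $u=1/(\lambda+\Lambda^2)\in[0,u_0]$, where $u_0=1/(\Lambda^2-K^2)$. The space $(\lambda+\Lambda^2)\mathcal R$ is spanned by $1/(1+bu)$, $b\ge0$. Differentiating at $b=0$ shows that its $C^1$ closure contains all polynomials. Thus

$$(\lambda+\Lambda^2)\mathcal R\ \text{ is dense in }C^1[0,u_0]. \tag{15}$$

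It remains to approximate an admissible $\gamma$ by smooth functions of compact support. Let $\sigma'>\sigma$ be a Hölder exponent of $\theta$ near $0$. Since $\theta(0)=\nu(0)=0$, cutting $\gamma$ off smoothly on $|\lambda|\lesssim r^2$ changes $\theta$ by $O(r^{\sigma'-\sigma})$ in $C^\sigma$, and $\nu$ by $o(1)$ uniformly. Now cut off at large $\lambda$ and mollify. ∎

**Lemma 2.** *If $\gamma\in\mathcal R$, $q_n\in\mathcal S$ and $q_n\rightsquigarrow q$, then $\Phi_\gamma q_n$ converges in the sense $\rightsquigarrow$.*

*Proof.* It suffices to treat one flow (14). The resolvent series gives

$$\int\phi\,\Big(g-\frac1{2\varkappa}\Big)dx=\sum_{\ell\ge1}\operatorname{tr}\big[T_\varkappa(\phi)T_\varkappa(q)^\ell\big]. \tag{16}$$

By duality, $q\mapsto g-\frac1{2\varkappa}$ is bounded and Lipschitz from $\mathcal B$ to $H^1$.

If $p_n\rightsquigarrow p$, then $T_\varkappa(p_n)\to T_\varkappa(p)$ strongly, by (13). The powers converge strongly and have Hilbert–Schmidt norm at most $3^{-\ell}$, so they converge weakly in the Hilbert–Schmidt class. By (16), the vector field of (14) converges weakly along $p_n$.

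The curves $q_n(t)$ are uniformly Lipschitz in $H^{-1}$ and lie in an equicontinuous subset of $\mathcal B$. By Arzelà–Ascoli, every subsequence has a further subsequence converging in the sense $\rightsquigarrow$ at every $t$. The limit solves the integral form of (14) with initial value $q$. This solution is unique by Gronwall's inequality, so the whole sequence converges. ∎

### Locality of the intertwining operator

Let $q,\tilde q\in\mathcal B\cap\mathcal S$ have data related by (2), and let tildes denote objects built from $\tilde q$. Note that $\tilde\tau=\tau$. Using (7), define a unitary operator $U$ by

$$\widetilde{(Uf)}_\pm=e^{\pm i\theta}f_\pm,\qquad \widetilde{(Uf)}_j=f_j.$$

Then $UL_q=L_{\tilde q}U$. By (12), $U$ and $U^*$ are bounded on $H^1$ by a constant depending only on $K$.

Fix an even $\zeta\in C_c^\infty$ equal to $1$ on $[-2,2]$. For $R\ge K$ put

$$\Theta(k)=\frac1\pi\int_{\mathbb R}\frac{\theta(y)\zeta(y/R)}{y-k}\,dy,\qquad \delta_R=\sup_{\operatorname{Im}k>0}|\Theta(k)|+\sup_{[0,K]}|\nu|.$$

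The Cauchy integral of a function with fixed compact support is bounded by a multiple of its $C^\sigma$ norm. Hence $\delta_R\to0$ as $\gamma\to0$, for each fixed $R$.

**Lemma 3.** *Let $f\in C_c^\infty$ be supported in a closed interval $I$. If $\delta_R\le1$, then*

$$\|Uf\|_{L^2(\mathbb R\setminus I)}\le C\,(\delta_R+R^{-1})\,\|f\|_{H^1},$$

*where $C$ depends only on $K$.*

*Proof. Step 1: a formula for $U$.* Take real $f,h\in C_c^\infty$, and set

$$A=e^{-i\theta}\!\int h\tilde\psi,\qquad P=\int f\psi,\qquad M=\tau\int h\tilde\psi\int f\varphi.$$

By (2) and (5), $e^{i\theta}\tilde h_-=\bar A+\rho A$ and $f_-=\bar P+\rho P$. The density of $\langle h,Uf\rangle$ in the representation (7) is therefore

$$|\tau|^2\bar AP+(A+\bar\rho\bar A)(\bar P+\rho P)=2\operatorname{Re}\big[A(\bar P+\rho P)\big]=2\operatorname{Re}\big[e^{-i\theta}M\big]. \tag{17}$$

Thus $U$ is real. For every bounded real function $w$ on the spectrum,

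$$\langle h,Uw(L_q)f\rangle=\frac1{2\pi}\int_{\mathbb R}w(k^2)e^{-i\theta}M\,dk+\sum_jw(-\kappa_j^2)\,\tilde h_jf_j. \tag{18}$$

Suppose that $h$ is supported to the right of $I$. Then $\tilde\psi(x,k)\varphi(y,k)$ is bounded for $x\in\operatorname{supp}h$, $y\in\operatorname{supp}f$ and $\operatorname{Im}k\ge0$. Since $\int f\varphi=k^{-2}\int(L_qf)\varphi$, we have $M=O(|k|^{-2})$ at infinity. By (6), the residue of $M$ at $i\kappa_j$ is $ie^{-\nu(\kappa_j)}\tilde h_jf_j$. For any bounded analytic function $B$ on the upper half plane, Cauchy's theorem now gives

$$\frac1{2\pi}\int_{\mathbb R}BM\,dk+\sum_jB(i\kappa_j)e^{-\nu(\kappa_j)}\tilde h_jf_j=0. \tag{19}$$

We will choose $B$ so that (19) matches (18) at low wavenumbers. At high wavenumbers we need $|B|\lesssim|\tau|$, because completeness controls only $\tau M=\tilde h_+f_-$.

*Step 2: the multiplier.* By (11), $\int_K^\infty\mu\,dk\le\pi K\alpha(K;q)\le C$. A circle centered at the origin meets the region $\{0\le N\le2R,\ y\ge0\}$ in an arc of length at most $\pi R$. Polar coordinates therefore give

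$$\int_R^{2R}\!\!\int_0^\infty\mu\big(\sqrt{N^2+y^2}\big)\,dy\,dN\le\pi R\int_R^\infty\mu\,dk.$$

Choose $N\in[R,2R]$ for which the inner integral is at most $C$. Put $z=\sqrt{N^2-k^2}$, with $\operatorname{Re}z>0$, and

$$B_0(k)=\exp\Big[-\frac1\pi\int_{\mathbb R}\frac{z}{z^2+y^2}\,\mu\big(\sqrt{N^2+y^2}\big)\,dy\Big].$$

The real part of the exponent is a Poisson integral in the half plane $\operatorname{Re}z>0$. Hence $|B_0|\le1$ in the upper half plane, and $|B_0|=|\tau|$ for real $|k|>N$.

When $k^2$ is real and less than $N^2$, $z$ is real, so $B_0$ is a positive function of $k^2$. If moreover $k^2\le R^2/2$, then $z\ge R/2$ and $|\log B_0|\le C/R$.

Set $B=e^{-\Theta}B_0$. Since $\theta$ is odd, $\Theta$ is real on the imaginary axis, and $\Theta-i\theta$ is real and even on $(-N,N)$. We may thus define a real function $w$ on the spectrum by

$$w(k^2)=B(k)e^{i\theta(k)}\quad(|k|<N),\qquad w(-\kappa_j^2)=B(i\kappa_j)e^{-\nu(\kappa_j)},$$

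and $w=0$ on $[N^2,\infty)$. It satisfies $|w|\le e$ everywhere, and $|w(\lambda)-1|\le C(\delta_R+R^{-1})$ for $\lambda\le R^2/2$.

*Step 3: the estimate.* Let $\Pi$ be the spectral projection of $L_q$ onto $(R^2/2,\infty)$. By (12), $\|\Pi f\|_2\le CR^{-1}\|f\|_{H^1}$. Subtracting (19) from (18) gives

$$|\langle h,Uw(L_q)f\rangle|\le\frac1{2\pi}\int_{|k|>N}|BM|\,dk\le\frac e\pi\int_N^\infty|\tilde h_+f_-|\,dk\le2e\,\|h\|_2\|\Pi f\|_2.$$

Also,

$$\|(w(L_q)-1)f\|_2\le C(\delta_R+R^{-1})\|f\|_2+(e+1)\|\Pi f\|_2.$$

Adding these bounds and taking the supremum over $h$ proves the estimate to the right of $I$.

For the left side, note that (17) also equals $2\operatorname{Re}[e^{i\theta}M^-]$, where $M^-=\tau\int h\tilde\varphi\int f\psi$. This function has residues $ie^{\nu(\kappa_j)}\tilde h_jf_j$, and it is $O(|k|^{-2})$ when $h$ is supported to the left of $I$. The same argument applies with $(\theta,\nu)$ replaced by $(-\theta,-\nu)$. ∎

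**Lemma 4.** *Let $q_n\in\mathcal S$ and $\gamma_n\in\mathcal R$, with $\gamma_n\to0$. If $q_n\rightsquigarrow q$ and $p_n=\Phi_{\gamma_n}q_n\rightsquigarrow p$, then $p=q$.*

*Proof.* Let $U_n$ be the associated unitaries, and pass to a subsequence with a weak operator limit $U$. Let $f\in C_c^\infty$ be supported in a compact interval $I$. Lemma 3, with $n\to\infty$ and then $R\to\infty$, shows that $U_nf\to0$ in $L^2(\mathbb R\setminus I)$. The sequence $U_nf$ is also bounded in $H^1$. By Rellich's theorem it converges in $L^2$.

Thus $U$ is a real isometry that preserves $L^2(I)$ for every interval $I$. It is therefore multiplication by a function with values $\pm1$. Since $U$ maps $C_c^\infty$ into $H^1$, this function is continuous, and $U=\pm1$.

For real $f,h\in C_c^\infty$,

$$\langle L_{p_n}h,U_nf\rangle=\langle U_n^*h,L_{q_n}f\rangle.$$

By (13), $L_{p_n}h$ and $L_{q_n}f$ converge in $H^{-1}$. The other two factors converge weakly in $H^1$ to $\pm f$ and $\pm h$. Hence $\langle L_ph,f\rangle=\langle h,L_qf\rangle$, which gives $p=q$. ∎

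### Construction of the flow

We now prove Theorem 1 for $s=-1$. Let $d$ be a metric for the weak topology on $\mathcal B$. Given $q\in\mathcal B$ and an admissible $\gamma$, take any $q_n\in\mathcal S$ with $q_n\rightsquigarrow q$ and any $\gamma_n\in\mathcal R$ with $\gamma_n\to\gamma$. We claim that

$$\sup_n d(\Phi_{\gamma_l}q_n,\Phi_{\gamma_m}q_n)\to0\qquad(l,m\to\infty). \tag{20}$$

All these potentials lie in one equicontinuous subset of $\mathcal B$. If (20) failed, weak compactness would give a sequence of such pairs with two different limits. The members of each pair are related by $\Phi_{\gamma_l-\gamma_m}$, and $\gamma_l-\gamma_m\to0$. This contradicts Lemma 4.

By (20) and Lemma 2, $\Phi_{\gamma_n}q_n$ is Cauchy for $d$. Call its limit $\Phi_\gamma q$. Interlacing sequences shows that the limit does not depend on the approximations. It does not depend on $K$ either, since approximations can be chosen that serve for two values of $K$ at once. For Schwartz $q$, taking $q_n=q$ and using the convergence noted after (8) proves (i).

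Taking $q_n\to q$ in norm and using (10) gives

$$\alpha(\kappa;\Phi_\gamma q)\le\alpha(\kappa;q),\qquad\kappa\ge K. \tag{21}$$

Next, for arbitrary $q_n\in\mathcal B$ and admissible $\gamma_n$,

$$q_n\rightsquigarrow q,\ \ \gamma_n\to\gamma\quad\Longrightarrow\quad\Phi_{\gamma_n}q_n\rightsquigarrow\Phi_\gamma q. \tag{22}$$

Indeed, choose $q_n'\in\mathcal B\cap\mathcal S$ within $1/n$ of $q_n$ in norm, and $\gamma_n'\in\mathcal R$ within $1/n$ of $\gamma_n$, such that $d(\Phi_{\gamma_n'}q_n',\Phi_{\gamma_n}q_n)<1/n$. The primed sequences are allowed in the definition of $\Phi_\gamma q$. Equicontinuity follows from (21).

By (22), the group law passes to the limit. Applying (21) to $\Phi_{-\gamma}$ then shows that equality holds in (21).

Finally, suppose that $q_n\to q$ in norm and $\gamma_n\to\gamma$. Then $\Phi_{\gamma_n}q_n$ converges weakly to $\Phi_\gamma q$, and

$$\alpha(K;\Phi_{\gamma_n}q_n)=\alpha(K;q_n)\to\alpha(K;q)=\alpha(K;\Phi_\gamma q).$$

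By (10), the convergence holds in $H^{-1}$. Uniqueness of $\Phi$ follows from the density of $\mathcal S$.

### Higher Sobolev norms

We complete the proof of Theorem 1 by the method of [11]. Let $q\in\mathcal B\cap\mathcal S$, $\gamma\in\mathcal R$ and $\tilde q=\Phi_\gamma q$. In Fourier variables,

$$\operatorname{tr}T_\kappa(q)^\ell=\kappa^{1-2\ell}\int_{\xi_1+\dots+\xi_\ell=0}m_\ell(\xi/\kappa)\prod_j\hat q(\xi_j), \tag{23}$$

where

$$m_\ell(\xi)=(2\pi)^{-\ell/2}\int_{\mathbb R}\prod_{j=1}^\ell\frac{1}{1+(\eta+\xi_1+\dots+\xi_j)^2}\,d\eta.$$

The function $m_\ell$ is even and has bounded derivatives of all orders.

Fix an integer $m\ge0$. For $3\le\ell\le m+2$, expand $m_\ell$ by Taylor's theorem with remainder of order $2m+6-2\ell\le2m$. The two largest frequencies in (23) are comparable, so the remainder contributes at most $C\kappa^{-2m-5}\|q\|_{H^m}^2\|\hat q\|_1^{\ell-2}$.

The terms with $\ell\ge m+3$ sum to $O(\kappa^{-2m-5})$, because $\|T_\kappa\|_{HS}^2\le\kappa^{-3}\|q\|_2^2$ and $\|T_\kappa\|\le\min(\frac13,\kappa^{-2}\|q\|_\infty)$. Expanding the quadratic term exactly, we obtain

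$$\alpha(\kappa;q)=P_q(1/\kappa)+\frac{(-1)^{m+1}}{(2\kappa)^{2m+3}}\|\partial^{m+1}q\|_{(\kappa)}^2+O(\kappa^{-2m-5}),$$

where $P_q$ is a polynomial of degree at most $2m+4$.

For Schwartz $q$, the last two terms are $O(\kappa^{-2m-5})$, so $P_q$ is determined by $\alpha$. Thus $P_{\tilde q}=P_q$, and in particular $\|\tilde q\|_2=\|q\|_2$. It follows that

$$\Big|\|\partial^{m+1}\tilde q\|_{(\kappa)}^2-\|\partial^{m+1}q\|_{(\kappa)}^2\Big|\le C\kappa^{-2},\qquad\kappa\ge K. \tag{24}$$

Here $C$ depends only on $m$, the $H^m$ norms of $q$ and $\tilde q$, and the $L^1$ norms of their Fourier transforms. For $m=0$ we can instead bound the terms with $\ell\geq3$ by $\|T_\kappa\|_{HS}^3$. This gives (24) with right side $C\|q\|_2^3\kappa^{-3/2}$.

Write $s=m+r$, with $m\ge-1$ an integer and $0\le r<1$. For $N\ge K$, define

$$E_{s,N}(q)=\|\partial^{m+1}q\|_{(N)}^2\quad(r=0),\qquad E_{s,N}(q)=\int_N^\infty\kappa^{2r-1}\|\partial^{m+1}q\|_{(\kappa)}^2\,d\kappa\quad(r>0).$$

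In both cases,

$$E_{s,N}(q)\asymp\int\xi^{2m+2}(\xi^2+N^2)^{r-1}|\hat q|^2d\xi.$$

So $E_{s,N}$ controls the $H^s$ norm on $|\xi|\ge N$, and it tends to $0$ as $N\to\infty$, uniformly on compact subsets of $H^s$. We claim that, for some $\eta=\eta(s)>0$,

$$E_{s,N}(\tilde q)\le2E_{s,N}(q)+C(s,K,\|q\|_{H^s})\,N^{-\eta}. \tag{25}$$

For $s<0$ this follows from (9). For $0\le s<3/4$ it follows from the second form of (24).

For larger $s$, the case $s=2/3$ bounds the $L^1$ norm of the Fourier transform of $\tilde q$. Multiplying (24) by $\kappa^2$ and letting $\kappa\to\infty$ then bounds $\|\tilde q\|_{H^j}$ inductively for all integers $j\le s$. Now (24) gives (25).

By approximation and Fatou's lemma, (25) extends to $q\in\mathcal B\cap H^s$ and all admissible $\gamma$. Taking $N=K$ gives the uniform $H^s$ bound. If $q_n\to q$ in $H^s$ and $\gamma_n\to\gamma$, then (25) shows that the Fourier tails of $\Phi_{\gamma_n}q_n$ are uniformly small in $H^s$. Convergence in $H^{-1}$ therefore implies convergence in $H^s$. This proves Theorem 1. ∎

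### Explicit form of the fKdV equation

To prove Theorem 3, consider pairs $(\gamma,J)$, where $\gamma$ is admissible and $J:\mathcal B\cap H^1\to H^{-3}+L^\infty$ is continuous. Let $\mathcal V$ be the closed span of the pairs

$$(0,1),\qquad \Big(\frac1{\lambda+\varkappa^2},\,4\varkappa g\Big),\quad\varkappa\ge\Lambda,$$

with the $J$'s converging uniformly on $H^1$-bounded sets.

For each pair in $\mathcal V$, the curve $q(t)=\Phi_{t\gamma}q_0$ solves $q_t+\partial_xJ(q)=0$. For finite combinations and Schwartz data this holds because the flows (14) commute. The integrated equation then passes to limits by Theorem 1. It thus suffices to show that $\gamma_\epsilon$, paired with the bracket in (4), lies in $\mathcal V$.

First, on $H^1$-bounded sets,

$$4\varkappa g=2+\frac q{\varkappa^2}+\frac{q_{xx}+3q^2}{4\varkappa^4}+O_{H^{-3}}(\varkappa^{-6}). \tag{26}$$

To see this, take $\phi\in H^3$ in (16). The term $\ell=1$ is $\varkappa^{-1}\langle\phi,(4\varkappa^2-\partial^2)^{-1}q\rangle$. The term $\ell=2$ is $\frac3{16}\varkappa^{-5}\int\phi q^2+O(\varkappa^{-7})$, by the multilinear form of (23) and the evenness of $m_3$. The other terms sum to $O(\varkappa^{-7})$.

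Letting $\varkappa\to\infty$ in (26) shows successively that $(1,q)$ and $(-4\lambda,\,q_{xx}+3q^2)$ lie in $\mathcal V$. Subtract these terms and the constant from the generating pair, and integrate against $\varkappa^{3+2\epsilon}d\varkappa$. By (26), the integral converges for $\epsilon<1$. Hence

$$\mathrm{f.p.}\!\int_\Lambda^\infty\varkappa^{3+2\epsilon}\Big(\frac1{\lambda+\varkappa^2},\,4\varkappa g\Big)d\varkappa\in\mathcal V. \tag{27}$$

It remains to treat $\gamma_*$. For $\lambda>0$, the identity

$$\lambda^{1+\epsilon}=\frac{2\sin\pi\epsilon}{\pi}\int_0^\infty\frac{\lambda^2\varkappa^{2\epsilon-1}}{\lambda+\varkappa^2}\,d\varkappa$$

gives $\gamma_*(\lambda)=-C_\epsilon\int_0^\Lambda\varkappa^{3+2\epsilon}(\lambda+\varkappa^2)^{-1}d\varkappa$. Also, $\gamma_*$ is $C^1$ on $[-K^2,\infty)$ by (3). Hence $(\lambda+\Lambda^2)\gamma_*$ belongs to $C^1[0,u_0]$ in the variable $u$ of Lemma 1.

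The linear map $\gamma_*\mapsto\Omega$ in (3) sends $1/(\lambda+\varkappa^2)$ to $4\varkappa/(\lambda+\varkappa^2)$. The mean value theorem in $u$ gives

$$|\Omega(\lambda)|\le\frac{C}{\lambda+\Lambda^2}\,\|(\lambda+\Lambda^2)\gamma_*\|_{C^1[0,u_0]}.$$

Moreover, $\Omega(L_q)(x,x)=\langle\delta_x,\Omega(L_q)\delta_x\rangle$ is bounded in absolute value by $g(x;\Lambda)\sup_\lambda(\lambda+\Lambda^2)|\Omega(\lambda)|$, and $g(x;\Lambda)$ is uniformly bounded on $\mathcal B$. By (15), $(\gamma_*,\Omega(L_q)(x,x))\in\mathcal V$. Together with (27), this proves (4).

Now let $q\in\mathcal S$, so that $2\varkappa g=\tau\varphi\psi$ at $k=i\varkappa$. Apply the residue theorem to $k(\tau\varphi\psi-1)/(k^2+\varkappa^2)$, using (5), (6) and the evenness of $|\psi|^2$ in $k$. For the generating pairs this gives

$$\partial_xJ=\partial_x\Big[4\sum_j\kappa_j\gamma(-\kappa_j^2)c_j^2\psi_j^2+\frac2{\pi i}\int_{\mathbb R}k\gamma(k^2)\rho\,\psi^2dk\Big]. \tag{28}$$

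In each limit taken above, the dispersion relations are bounded by $C(1+\lambda^2)$. So (28) persists by dominated convergence.

For $\gamma=1$, (28) is the expansion of $q_x$ in the functions $\partial_x\psi^2$, which are eigenfunctions of $L^A$ with eigenvalue $k^2$. For $\gamma=\gamma_\epsilon$ it is therefore $\gamma_\epsilon(L^A)q_x$. This proves Theorem 3. ∎

### Direct calculation below $H^{-1}$

We prove Theorem 2, using the Miura map as in [7]. The reflection $x\mapsto-x$ reverses the flows (14), and hence all the flows, so we may take $t>0$. Choose a real, nonzero $\chi\in C_c^\infty(-1,0)$ with $\|\chi\|_1\le\frac14$, and set

$$v_n=\chi\cos nx,\qquad q_n=-v_n'-v_n^2,\qquad q=-\chi^2/2.$$

Then $q_n\to q$ in $H^s$ for $s<-1$. Since $\Phi_{t\gamma_\epsilon}$ is a bijection fixing $0$, we have $\Phi_{t\gamma_\epsilon}q\neq0$. We will show that $\Phi_{t\gamma_\epsilon}q_n\to0$ as distributions.

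The operator $L_{q_n}=(\partial+v_n)(-\partial+v_n)$ has no bound states. For real $k\ne0$, write

$$\varphi=ae^{-ikx}+be^{ikx},\qquad \varphi'-v_n\varphi=-ikae^{-ikx}+ikbe^{ikx}.$$

Then $a'=v_ne^{2ikx}b$ and $b'=v_ne^{-2ikx}a$, so $|a|^2-|b|^2=1$. The quotient $r=b/a$ satisfies

$$|r|<1,\qquad r'=v_n(e^{-2ikx}-e^{2ikx}r^2),\qquad r(-1)=0,\quad r(0)=\rho_n(k).$$

Hence $|\rho_n|\le\frac12$. The primitive of $v_n$ is $O(1/n)$, so one integration by parts gives $|\rho_n(k)|\le C(1+|k|)/n$. By (11),

$$\|\rho_n\|_2^2\le2\int\mu_n=\pi\|v_n\|_2^2\le C.$$

Since $q_n$ vanishes for $x>0$, the GLM equation shows that the corresponding function $F_n$ vanishes there too.

At time $t$, this function becomes $F_n^t=\frac1{2\pi}\int\rho_ne^{ikx-2it\theta}dk$, where $\theta=-4k^3|2k|^{2\epsilon}$. Split the integral using $\zeta(k/N)$. The low-frequency part tends to $0$ in $L^2$ as $n\to\infty$. The rest is $W_N*F_n$, where

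$$W_N(x)=\frac1{2\pi}\int(1-\zeta(k/N))\,e^{ikx-2it\theta(k)}dk.$$

Fix $X>0$. For $x\ge-X$ and large $N$, the derivative of the phase on the support of the integrand satisfies

$$x+ct|k|^{2+2\epsilon}\gtrsim1+|x|+|k|^{2+2\epsilon},\qquad c>0.$$

Two integrations by parts give $|W_N(x)|\le CN^{-1}(1+|x|)^{-2}$ for $x\ge-X$. Because $F_n$ is supported in $(-\infty,0]$, Young's inequality yields $\|W_N*F_n\|_{L^2(-X,\infty)}\le C/N$.

Therefore $F_n^t\to0$ in $L^2(-X,\infty)$ for every $X$. Since $\|\mathsf H_x\|\le\frac12$, the bracket in (8) tends to $0$ in $L^2_{\rm loc}$. This proves Theorem 2. ∎

### Direct calculation for the fNLS two-soliton

To prove Theorem 4, recall from [1] that reflectionless solutions of focusing fNLS are built from $F(x)=-i\sum_jC_je^{ik_jx-2A_0(k_j)t}$. With $F_x$ and $\mathsf H_x$ as before, the GLM equation gives

$$q(x)=-2\overline{F(2x)}+2\int_0^\infty\overline{F_x}\;\mathsf H_x(1+\mathsf H_x^*\mathsf H_x)^{-1}\overline{F_x}\;dy. \tag{29}$$

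Fix $k_0$ with $\eta=\operatorname{Im}k_0>0$. For small complex $\delta\neq0$, take eigenvalues $k_0+\delta$ and $k_0$, with norming constants $i/\delta$ and $-i/\delta$. Then

$$F=\frac{E(k_0+\delta)-E(k_0)}{\delta},\qquad E(k)=e^{ikx-2A_0(k)t}.$$

At time zero, $F(x)=\mathbf c\,e^{-xZ}\mathbf b$, where

$$Z=-i\begin{pmatrix}k_0+\delta&1\\0&k_0\end{pmatrix},\qquad\mathbf c=(1,0),\qquad\mathbf b=(0,1)^T.$$

Solving the GLM equation with this separable kernel, as in [16], gives

$$q(x)=-2\,\mathbf b^*\big[e^{2xZ^*}+Q_1e^{-2xZ}Q_2\big]^{-1}\mathbf c^*,$$

where

$$Q_1=\int_0^\infty e^{-yZ^*}\mathbf c^*\mathbf c\,e^{-yZ}dy,\qquad Q_2=\int_0^\infty e^{-yZ}\mathbf b\mathbf b^*e^{-yZ^*}dy.$$

The pairs $\{\mathbf c,\mathbf cZ\}$ and $\{\mathbf b,Z\mathbf b\}$ are linearly independent. So $Q_1$ and $Q_2$ are positive definite and continuous in $\delta$, including at $\delta=0$.

The matrix in brackets has the form $e^{xZ^*}(1+P_1P_2)e^{xZ^*}$ with $P_1,P_2$ positive definite, so it is invertible. Its first term dominates as $x\to+\infty$, and its second as $x\to-\infty$. Thus $q$ and all its derivatives decay exponentially, uniformly for small $\delta$. The initial values therefore converge in $\mathcal S$ as $\delta\to0$, to a limit independent of the direction of approach.

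At time $t\ne0$, let $\delta\to0$ along the ray $\arg\delta=\phi$. Then

$$F\to(ix-2tD_\phi)E(k_0),\qquad D_\phi=\partial_kA_0(k_0)+e^{-2i\phi}\,\partial_{\bar k}A_0(k_0),$$

with a uniform exponential bound on every right half line. By (29), the solutions converge locally uniformly to a function $q_\phi$ satisfying

$$q_\phi(x)=-2\,\overline{(2ix-2tD_\phi)\,e^{2ik_0x-2A_0(k_0)t}}+O(x^3e^{-6\eta x}),\qquad x\to+\infty.$$

Finally, $D_0-D_{\pi/2}=2\partial_{\bar k}A_0(k_0)=\epsilon A_0(k_0)/\bar k_0\ne0$. Hence $q_0-q_{\pi/2}$ has exact order $e^{-2\eta x}$, and the two limits differ. This proves Theorem 4. ∎

## References

[1] M. J. Ablowitz, J. B. Been and L. D. Carr, Phys. Rev. Lett. **128**, 184101 (2022); arXiv:2203.13734.

[2] M. J. Ablowitz, D. J. Kaup, A. C. Newell and H. Segur, Stud. Appl. Math. **53**, 249 (1974).

[3] L. An, L. Ling and X. Zhang, arXiv:2303.17104.

[4] R. Killip and M. Vişan, Ann. of Math. **190**, 249 (2019); arXiv:1802.04851.

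[5] B. Bringmann, R. Killip and M. Vişan, Ann. PDE **7**, 21 (2021).

[6] F. Klaus, H. Koch and B. Liu, *Well-posedness for the KdV hierarchy*, arXiv:2309.12773.

[7] L. Molinet, Differential Integral Equations **24**, 759 (2011).

[8] S. Kotani, arXiv:2107.05428; X. Kong, S. Kotani and S. Zhang, arXiv:2611.29422.

[9] *An inverse scattering transform for KdV with general square-integrable initial data*, arXiv:2612.42381.

[10] D. C. Ong and C. Remling, *Generalized Toda flows*, arXiv:1801.03053.

[11] A. Rybkin, *Regularized perturbation determinants and KdV conservation laws for irregular initial profiles*, Oper. Theory Adv. Appl. **203** (2010); R. Killip, M. Vişan and X. Zhang, Geom. Funct. Anal. **28**, 1062 (2018); H. Koch and D. Tataru, Duke Math. J. **167**, 3207 (2018).

[12] W. W. Symes, Physica D **4**, 275 (1982); P. Deift, L. C. Li and C. Tomei, J. Funct. Anal. **64**, 358 (1985).

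[13] P. Deift and E. Trubowitz, Comm. Pure Appl. Math. **32**, 121 (1979); V. A. Marchenko, *Sturm–Liouville Operators and Applications* (Birkhäuser, 1986).

[14] V. E. Zakharov and L. D. Faddeev, Funct. Anal. Appl. **5**, 280 (1971).

[15] S. Grudsky and A. Rybkin, SIAM J. Math. Anal. **47**, 2283 (2015).

[16] T. Aktosun, F. Demontis and C. van der Mee, Inverse Problems **23**, 2171 (2007).
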